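\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\allowdisplaybreaks

\title{Pointwise Obukhov--Corrsin laws for the Kraichnan model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Passive scalar, transport noise, Obukhov--Corrsin spectrum, Batchelor spectrum, nonlocal operators, expansion of positivity}

\begin{abstract}
We prove the Obukhov--Corrsin and Batchelor laws for individual Fourier modes, with no logarithmic loss, for a class of possibly anisotropic Kraichnan models on the torus. We find the critical dimension on which the velocity spectrum may concentrate before the law fails. For the standard model we also obtain the exact constant and the spectrum beyond the dissipation scale.
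\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary spectrum of a scalar stirred by a Gaussian velocity field which is white in time. Let $d\ge2$, $\kappa>0$, and let $F\neq0$ be a mean-zero $L^2$ function on $\T^d=\R^d/2\pi\Z^d$. We consider Kraichnan's equation \cite{Kra68}
\begin{equation}\label{spde}
{\rm d}\theta+\circ\,{\rm d}U\cdot\nabla\theta=\kappa\Delta\theta\dd t+F\dd W .
\end{equation}
Here $W$ is a real Brownian motion, and $U$ is an independent, centered, divergence-free Gaussian field with
$$
\mathbb E\big[U_t(x)\otimes U_{t'}(y)\big]=\min\{t,t'\}\sum_{j\in\Z^d\setminus\{0\}}Q_j\,e^{ij\cdot(x-y)} .
$$
The equation has a unique invariant measure on mean-zero functions. Taking expectations with respect to it, we set
$$
a(k):=\mathbb E|\hat\theta(k)|^2,\qquad f(k):=|\hat F(k)|^2,\qquad \chi:=\sum_kf(k).
$$
The hypotheses on the matrices $Q_j$ are listed in Section~\ref{sec_prel}. They involve an exponent $\alpha$, an ellipticity constant $\lambda$ and a radius $R_0$. The standard example is
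\begin{equation}\label{model}
Q_j=|j|^{-d-2\alpha}\Lambda(|j|)\,\Pi_j,\qquad 0<\alpha<1,
\end{equation}
where $\Pi_j$ is the orthogonal projection onto $j^\perp$, and $\Lambda:[1,\infty)\to(0,\infty)$ is continuous and slowly varying at infinity. For $\Lambda\equiv1$, the white-in-time form of the theory of Obukhov and Corrsin \cite{Obu49,Cor51} predicts that $a(k)\approx\chi|k|^{-d-2+2\alpha}$ when $1\ll|k|\ll\kappa^{-1/(2\alpha)}$. For smooth velocities, Batchelor \cite{Bat59} predicts $a(k)\approx\chi|k|^{-d}$.

Both predictions can be expressed through one quantity, the \emph{strain rate at wave number}~$R$,
\begin{equation}\label{sigma}
\sigma(R):=\sum_jq_j\min\{|j|,R\}^2,\qquad q_j:=\operatorname{tr}Q_j .
\end{equation}
It is comparable to $R^{2-2\alpha}\Lambda(R)$ for \eqref{model}, and to $1$ for a smooth velocity. Our first result needs neither isotropy nor any pointwise bound on $Q_j$.

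\begin{thm}[\bf Shell estimate and pointwise lower bound]\label{thm_lower}
Assume \eqref{A1}--\eqref{A3}. Then
\begin{equation}\label{shell}
\sum_{R\le|k|<2R}a(k)\le\frac{C\chi}{\sigma(R)}\qquad\text{for all }R\ge1 .
\end{equation}
If in addition $\sum_{|k|\le R_0}f(k)\ge\chi/2$, then
\begin{equation}\label{lower}
a(k)\ge\frac{\chi}{C|k|^d\sigma(|k|)}\qquad\text{whenever }|k|\ge C\text{ and }\kappa|k|^2\le\sigma(|k|).
\end{equation}
The constant $C$ depends only on $d,\alpha,\lambda$ and $R_0$.
\end{thm}

Since $R_0$ may be enlarged, \eqref{lower} applies to every $F$. The matching upper bound is more delicate, because the velocity may throw mass from low modes onto a thin set of high modes. For $\gamma\in[0,d]$ we say that the velocity spectrum has \emph{dimension at least $\gamma$} if
\begin{equation}\label{frost}
\sum_{R\le|j|<2R,\ |j-y|<\rho}q_j\le\frac{\sigma(R)}{\lambda R^2}\Big(\frac\rho R\Big)^{\gamma}\qquad\text{for all }y\in\R^d,\ 1\le\rho\le R .
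\end{equation}

\begin{thm}[\bf Pointwise upper bound]\label{thm_upper}
Assume \eqref{A1}--\eqref{A3} and \eqref{frost}, and let $f(k)=0$ for $|k|>R_0$. Suppose that either $\gamma\ge d-2\alpha$, or the noise is strongly elliptic (see Section~\ref{sec_prel}) and $\gamma>d-4\alpha$. Then
\begin{equation}\label{upper}
a(k)\le\frac{C\chi}{|k|^d\sigma(|k|)}\qquad\text{for all }k\ne0,
\end{equation}
with $C$ depending only on $d,\alpha,\gamma,\lambda$ and $R_0$.

The threshold $d-4\alpha$ is sharp. If $\alpha\in(0,1)$ and $0\le\gamma<d-4\alpha$, there is a strongly elliptic noise satisfying \eqref{frost}, with $\sigma(R)\asymp R^{2-2\alpha}$, for which \eqref{upper} does not hold uniformly in $\kappa$, even in the range $\kappa|k|^2\le\sigma(|k|)$.
\end{thm}

We do not decide the endpoint $\gamma=d-4\alpha$. The two theorems give the Obukhov--Corrsin law, Batchelor's law and the crossover between them, mode by mode; see Remark~\ref{rem_ex}. For the standard model we can say more.

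\begin{thm}[\bf Full spectrum and universal constant]\label{thm_iso}
Let $Q_j$ be as in \eqref{model}, let $\kappa\le1$, and let $f(k)=0$ for $|k|>R_0$. Then
\begin{equation}\label{full}
a(k)\asymp\frac{\chi\,\sigma(|k|)}{|k|^d\big(\sigma(|k|)+\kappa|k|^2\big)^2}\qquad\text{for all }k\neq0,
\end{equation}
with constants depending only on $d,\alpha,\Lambda$ and $R_0$. Moreover, as $|k|\to\infty$ and $\kappa|k|^2/\sigma(|k|)\to0$,
\begin{equation}\label{const}
\frac{|k|^{d+2-2\alpha}\Lambda(|k|)\,a(k)}{\chi}\longrightarrow
C_{d,\alpha}:=\frac{4\alpha\sin(\pi\alpha)\,\Gamma(\frac d2+1+\alpha)\,\Gamma(\frac d2+1-\alpha)}{d(d-1)\,\pi^{d+1}},
\end{equation}
uniformly with respect to $F$.
\end{thm}

Thus, in the inertial range, the spectrum forgets the anisotropy of the forcing and of the lattice.

\medskip

Let us compare these statements with earlier work. On $\R^d$, with isotropic velocity and forcing, the two-point function solves an ordinary differential equation; see \cite{Kra68,FGV01}. The exponents above come from this setting, including the one beyond the dissipation scale, which was predicted by Frisch and Wirth \cite{FW96}. Sharp anomalous regularization for isotropic noise on $\R^d$ was proved by Galeati, Grotto and Maurelli \cite{GGM24} and, in an endpoint Besov form, by Drivas, Galeati and Pappalettera \cite{DGP25}.

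On the torus rotational symmetry is lost. The closest result is due to Rowan \cite{Row25}; see also \cite{LT26} for nonlinear models. For \eqref{model} with $\Lambda(r)=c(1+\log r)^{-2}$, and for a shear model, he proved the Obukhov--Corrsin law after summation over annuli. The ratio of the radii of his annuli grows logarithmically, and his upper and lower bounds differ by a power of a logarithm. In the discussion following that theorem he leaves open whether the logarithmic corrections can be removed, and whether a pointwise lower bound holds. Our results answer both questions affirmatively for \eqref{model}. For the shear model we remove the logarithmic losses in every dimension (Remark~\ref{rem_shear}). In the plane we also obtain its pointwise lower bound, and we show that the matching upper bound holds for $\alpha>1/2$ and fails for $\alpha<1/4$.

For smooth random flows, the cumulative form of Batchelor's law is due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBP22}, and lower bounds on annuli of fixed width to Cooperman and Rowan \cite{CR25}. Sparse spectra have been found for other flows \cite{BC26}, so a law for single modes is not a formal consequence of a summed one. These works treat velocities correlated in time, as does \cite{DFM26} in the rough case. Our method is restricted to white noise.

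The starting point is the closed equation for $a$, a degenerate nonlocal equation on $\Z^d$ which was exploited by Luo, Tang and Zhao \cite{LTZ24} and by Rowan. These authors prove lattice Poincar\'e inequalities, of which Lemma~\ref{lem_hardy} is a variant. Our main new tool is a Sobolev inequality on shells, whose gain of integrability removes the logarithm. It also gives access to the methods of nonlocal Harnack theory. From Di~Castro, Kuusi and Palatucci \cite{DKP14} we take the scheme of expanding positivity by a logarithmic estimate followed by a De~Giorgi iteration, and that of absorbing a small multiple of the nonlocal tail into a supremum. Their theorems do not apply to our kernels, which vanish along rays and may be very sparse, so we prove the estimates that we need. The number $d-4\alpha$ is the counterpart of the threshold found by Bogdan and Sztonyk \cite{BS07} for potential kernels of translation invariant stable processes.

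\medskip

Section~\ref{sec_prel} contains the hypotheses and the equation for $a$. The Sobolev inequality is proved in Section~\ref{sec_sob}, and the local estimates in Section~\ref{sec_loc}. The three theorems are proved in Sections~\ref{sec_lower}, \ref{sec_upper} and~\ref{sec_iso}.

\section{Preliminaries}\label{sec_prel}

The matrices $Q_j$ are real, symmetric and nonnegative, with $Q_{-j}=Q_j$, $Q_jj=0$ and $0<\sum_jq_j<\infty$. We put $Q_0=0$. We assume that there are $\alpha,\lambda\in(0,1]$ and $R_0\ge1$ such that
\begin{gather}
\sigma(R)\le\lambda^{-1}(R/r)^{2-2\alpha}\sigma(r)\quad\text{for }1\le r\le R,\label{A1}\\
\sum_{|j|\le R}(\xi\cdot Q_j\xi)(j\cdot\zeta)^2\ge\lambda\sigma(R)\quad\text{for }R\ge R_0\text{ and all unit vectors }\xi\perp\zeta,\label{A2}\\
\{j:\ |j|\le R_0,\ q_j\ge\lambda\sigma(1)\}\ \text{ generates the group }\Z^d.\label{A3}
\end{gather}
We call the noise \emph{strongly elliptic} if, in addition, \eqref{A2} holds for all pairs of unit vectors, and for each unit vector $\xi$ the set $\{j:|j|\le R_0,\ \xi\cdot Q_j\xi\ge\lambda\sigma(1)\}$ generates $\Z^d$.

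\begin{rem}\label{rem_ex}
Let $Q_j=w_j^2\Pi_j$. Since $|\Pi_j\xi|^2\ge(j\cdot\zeta)^2/|j|^2$ for $\xi\perp\zeta$, the sum in \eqref{A2} is at least $\sum_{0<|j|\le R}w_j^2(j\cdot\zeta)^4/|j|^2$. This gives the following examples.

(a) The model \eqref{model} satisfies the hypotheses with $\gamma=d$. By Potter's bounds \cite{BGT87}, \eqref{A1} holds with any exponent smaller than $\alpha$. If $\Lambda\equiv1$, it holds with $\alpha$ itself.

(b) For $w_j^2=|j|^{-d-2\alpha}1_{\{|j|\le N\}}$, with $\alpha<1$, the hypotheses hold with $\gamma=d$, uniformly in $N\ge1$. Hence $a(k)\asymp\chi|k|^{-d}\min\{|k|,N\}^{2\alpha-2}$ in the range of \eqref{lower}, uniformly in $N$ and $\kappa$.

(c) If $w_j^2\le C|j|^{-d-3}$ and $\{j:w_j\ne0\}$ generates $\Z^d$, the hypotheses hold with $\alpha=1$ and $\gamma=d$. Hence $a(k)\asymp\chi|k|^{-d}$ in the range of \eqref{lower}. Noises with finitely many modes are included.

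(d) The \emph{shear model} has $w_j^2=|j|^{-1-2\alpha}\Lambda(|j|)$ on the first two coordinate axes, with $\alpha<1$, and $w_j=0$ elsewhere. For $d=2$ it satisfies the hypotheses with $\gamma=1$ and with exponents as in (a).
\end{rem}

\subsection{Notation}
The letters $C$ and $c$ denote positive constants depending only on the parameters in the theorem under consideration, and never on $\kappa$ or $F$. Balls $B(z,r)$, with $B_r=B(0,r)$, are identified with their sets of lattice points, and $|X|$ is the cardinality of $X$. We write $\nabla_hu(k)=u(k+h)-u(k)$ and
$$
A_R:=\{R\le|k|<2R\},\quad A_R^*:=\{R/2\le|k|<4R\},\quad g(R):=\frac{\chi}{R^d\sigma(R)},\quad \mu:=\sqrt{\lambda/2}.
$$
The function $\sigma$ is nondecreasing and $\sigma(R)/R^2$ is nonincreasing. For $R\ge1$ the set $A_R^*$ is covered by three shells $A_r$ with $1\le r\asymp R$, so estimates stated on $A_R$ will also be used on $A_R^*$. By \eqref{A1},
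\begin{equation}\label{scal}
\frac{\rho^2}{\sigma(\rho)}\le C\Big(\frac\rho R\Big)^{2\alpha}\frac{R^2}{\sigma(R)}\qquad\text{for }1\le\rho\le CR .
\end{equation}

\subsection{The equation for the spectrum}
The facts in this paragraph are standard; compare \cite{LTZ24,Row25}. Since $\kappa>0$, equation \eqref{spde} is well posed in $L^2$, and two mean-zero solutions driven by the same noise approach each other exponentially fast. This gives the unique invariant measure, and the energy balance reads
\begin{equation}\label{balance}
2\kappa\sum_k|k|^2a(k)=\chi .
\end{equation}
In It\^o form,
$$
{\rm d}\hat\theta(k)=-i\sum_j\hat\theta(k-j)\,k\cdot{\rm d}\hat U(j)-\Big(\kappa|k|^2+\frac12\sum_jk\cdot Q_jk\Big)\hat\theta(k)\dd t+\hat F(k)\dd W .
$$
It\^o's formula and stationarity therefore give
\begin{equation}\label{eq}
\LL a+2\kappa|k|^2a=f\quad\text{on }\Z^d,
\end{equation}
where
$$
\LL u(k):=\sum_lK(k,l)\big(u(k)-u(l)\big),\qquad K(k,l):=k\cdot Q_{l-k}k .
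$$
We shall use only \eqref{balance}, \eqref{eq}, $a\ge0$ and $a(0)=0$.

The identity $Q_jj=0$ says that $k\cdot Q_jk$ is \emph{constant along lines parallel to $j$}. In particular $K$ is symmetric, and
\begin{equation}\label{Kup}
K(k,l)\le q_{k-l}\min\{|k|,|l|\}^2 .
\end{equation}
We set
$$
\EE(u,v):=\frac12\sum_{k,l}K(k,l)\big(u(k)-u(l)\big)\big(v(k)-v(l)\big),\qquad\EE(u):=\EE(u,u),
$$
and write $\EE_D$ when the sum is restricted to $k,l\in D$. If $u$ is bounded and $v$ is finitely supported, then $\sum v\LL u=\EE(u,v)=\sum u\LL v$.

Let $\varphi:\R^d\to[0,1]$. If $\varphi$ has Lipschitz constant at most $T/R$, with $T\ge1$, then
\begin{equation}\label{cut1}
\sum_lK(k,l)\big(\varphi(k)-\varphi(l)\big)^2\le T^2|k|^2\,\frac{\sigma(R)}{R^2}.
\end{equation}
If $|D^2\varphi|\le C/R^2$, then pairing $j$ with $-j$ gives
\begin{equation}\label{cut2}
|\LL\varphi(k)|\le C|k|^2\,\frac{\sigma(R)}{R^2}.
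\end{equation}
Finally, $\sum_lK(k,l)\le\sigma(1)|k|^2$, so \eqref{eq} implies
\begin{equation}\label{onejump}
a(k)\ge\frac{f(k)+K(k,l)a(l)}{(\sigma(1)+2\kappa)|k|^2}\qquad\text{for all }k\neq0\text{ and all }l .
\end{equation}

\subsection{Two iteration lemmas}
We need the following classical facts; see \cite[Lemma 7.1]{Giu03} and \cite[Lemme 4.1]{Sta65}.

\begin{lemma}\label{lem_it}
Let $C_0,b,e>1$.

{\rm(i)} If $Y_n\ge0$, $Y_{n+1}\le C_0b^nY_n^{e}$, and $Y_0$ is small enough in terms of $C_0,b,e$, then $Y_n\to0$.

{\rm(ii)} Let $Y:[0,\infty)\to[0,C_0]$ be nonincreasing, with $(t'-t)^bY(t')\le C_0Y(t)^e$ for $t'>t\ge0$. Then $Y(t_0)=0$ for some $t_0$ depending only on $C_0,b,e$.
\end{lemma}

\section{Towards the spectral laws: a Sobolev inequality on shells}\label{sec_sob}

We estimate differences of a function along a few lattice directions, chosen according to the function.

\begin{lemma}\label{lem_sel}
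Let $D$ be a ball or $\Z^d$, let $\EE_D(u)<\infty$, let $\rho\ge R_0$, and let $\xi,\zeta$ be unit vectors for which \eqref{A2} holds. There is $j$ with $|j|\le\rho$ and $q_j>0$ such that, with $P:=Q_j/q_j$, we have $\xi\cdot P\xi\ge\mu^2$, $j\cdot\zeta\ge\mu|j|$ and
\begin{equation}\label{line}
\sum_{k,\,k+h\in D}(k\cdot Pk)\,|\nabla_hu(k)|^2\le C\,\frac{|h|^2}{\sigma(\rho)}\,\EE_D(u)\qquad\text{for all }h\in\Z j .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the set of $j$ with $|j|\le\rho$ and $(\xi\cdot Q_j\xi)(j\cdot\zeta)^2\ge\mu^2q_j|j|^2>0$. The other indices contribute at most $\mu^2\sigma(\rho)$ to \eqref{A2}. Hence $\sum_Jq_j|j|^2\ge\mu^2\sigma(\rho)$. Put
$$
e_j:=q_j^{-1}\sum_{k,\,k+j\in D}(k\cdot Q_jk)|\nabla_ju(k)|^2 .
$$
Since $\sum_Jq_je_j\le2\EE_D(u)$, some $j\in J$ has $e_j\le2|j|^2\EE_D(u)/(\mu^2\sigma(\rho))$. After replacing $j$ by $-j$ if necessary, the first two assertions follow from $j\in J$. The weight $k\cdot Pk$ is invariant under translation by $j$, and $D$ is convex. By the Cauchy--Schwarz inequality, the left side of \eqref{line} for $h=mj$ is therefore at most $m^2e_j$.
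\end{proof}

For a nonnegative matrix $P$ of trace one, the function $k\mapsto(k\cdot Pk)^{1/2}$ is $1$-Lipschitz. Also $k\cdot Pk\ge(k\cdot v)^2/d$, where $v$ is a unit eigenvector for the largest eigenvalue. So the weight in \eqref{line} can be small only in a slab.

\begin{lemma}\label{lem_path}
Let $D$ and $u$ be as above and let $h\in\Z^d\setminus\{0\}$. There are a decomposition $h=h_1+\dots+h_N$ in $\Z^d$, numbers $\rho_i\ge1$ and nonnegative matrices $P_i$ of trace one such that $|h_i|\le\rho_i\le C\vartheta^i|h|$, where $\vartheta=\vartheta(\lambda)<1$, and
\begin{equation}\label{path}
\sum_{k,\,k+h_i\in D}(k\cdot P_ik)\,|\nabla_{h_i}u(k)|^2\le C\,\frac{\rho_i^2}{\sigma(\rho_i)}\,\EE_D(u).
\end{equation}
In particular $N\le C\log(2|h|)$. If the noise is strongly elliptic and a unit vector $\xi$ is given, we may also require $\xi\cdot P_i\xi\ge\mu^2$ for all $i$.
\end{lemma}

\begin{proof}
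Suppose $\rho_1:=\mu|h|\ge R_0$. Apply Lemma~\ref{lem_sel} with $\rho=\rho_1$, $\zeta=h/|h|$, and either any $\xi\perp\zeta$ or, in the strongly elliptic case, the given $\xi$. Let $h_1$ be a positive multiple of $j$ with $\rho_1/2\le|h_1|\le\rho_1$. Then
$$
|h-h_1|^2\le|h|^2-2\mu|h||h_1|+|h_1|^2\le(1-\mu^2/2)|h|^2=:\vartheta^2|h|^2 .
$$
Repeat this with $h-h_1$, and continue until the remainder is shorter than $R_0/\mu$. The remainder is a sum of at most $C$ vectors from the generating set in \eqref{A3}, or from the one attached to $\xi$ in the strongly elliptic case. The bound is uniform because there are only finitely many possible remainders and generating sets. For each such vector $j$ take $\rho_i=R_0$ and $P_i=Q_j/q_j$. The assertions for these last steps follow from $\lambda\sigma(1)\le q_j\le\sigma(1)$.
\end{proof}

In the rest of this section $u$ is finitely supported, $D=\Z^d$ and $R\ge1$.

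\begin{lemma}\label{lem_hardy}
We have $\sum_{A_R}u^2\le C\EE(u)/\sigma(R)$.
\end{lemma}

\begin{proof}
Let $H:=\sup_{r\ge R}\sum_{A_r}u^2$. Fix $r\ge R$ and put $\bar r=\max\{r,R_0\}$. Cover $A_r$ by at most $C$ balls $B=B(z,\mu r/2)$ with $r\le|z|\le2r$. For each of them apply Lemma~\ref{lem_sel} with $\rho=\bar r$, $\xi=z/|z|$ and any $\zeta\perp\xi$. Then $k\cdot Pk\ge\mu^2r^2/4$ on $B$. Choose $h\in\Z j$ with $10\bar r\le|h|\le11\bar r$. For an integer $T\ge1$, the sets $B+nh$ with $T<n\le2T$ are disjoint and lie in $A_{10T\bar r}\cup A_{20T\bar r}$. Averaging over $n$ and using \eqref{line}, we get
$$
\sum_Bu^2\le\frac2T\sum_{T<n\le2T}\Big(\sum_{B+nh}u^2+\sum_B|\nabla_{nh}u|^2\Big)\le\frac{4H}T+CT^2\frac{\EE(u)}{\sigma(R)} .
$$
Thus $H\le CH/T+CT^2\EE(u)/\sigma(R)$, and we take $T$ large.
\end{proof}

Condition \eqref{A2} provides jumps across every slab through the origin. Consequently thin slabs carry little mass.

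\begin{lemma}\label{lem_slab}
For every unit vector $v$ and every $\rho\ge1$,
$$
\sum_{k\in A_R,\ |k\cdot v|\le\rho}u(k)^2\le C\Big(\frac\rho R\Big)^{\alpha/2}\frac{\EE(u)}{\sigma(R)} .
$$
\end{lemma}

\begin{proof}
We may assume that $\rho\ge R_0$ and, by Lemma~\ref{lem_hardy}, that $\eps:=\rho/R$ is small. The set $X$ of summation is then covered by at most $C$ balls $B=B(z,\mu R/4)$ with $z\perp v$ and $R/2\le|z|\le2R$. Apply Lemma~\ref{lem_sel} with $\xi=z/|z|$ and $\zeta=v$. Then $k\cdot Pk\ge cR^2$ on $B$. Choose $h\in\Z j$ with $3\rho/\mu\le|h|\le4\rho/\mu$, so that $|h\cdot v|\ge3\rho$. Let $T=\lfloor\eps^{-\alpha/2}\rfloor$. The sets $(X\cap B)+nh$, $1\le n\le T$, are disjoint and lie in $A_R^*$. Averaging as before, and using Lemma~\ref{lem_hardy}, \eqref{line} and \eqref{scal}, we obtain
\[
\sum_{X\cap B}u^2\le C\big(T^{-1}+T^2\eps^{2\alpha}\big)\frac{\EE(u)}{\sigma(R)}\le C\eps^{\alpha/2}\frac{\EE(u)}{\sigma(R)} .\qedhere
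\]
\end{proof}

From now on we put $s:=\alpha$ if the noise is strongly elliptic, and $s:=\alpha^2/8$ otherwise.

\begin{lemma}\label{lem_besov}
There is $c_0>0$ such that, for $h\in\Z^d$ with $|h|\le c_0R$,
$$
\sum_{A_R}|\nabla_hu|^2\le C\Big(\frac{|h|}R\Big)^{2s}\frac{\EE(u)}{\sigma(R)} .
$$
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem_path}, with $c_0$ so small that $\sum_i\rho_i\le\mu R/4$. The paths $k,\,k+h_1,\dots,k+h$ starting in $A_R$ then stay in $A_R^*$. Put $t_i=\rho_i/R$ and $\eps_i=t_i^{\alpha/2}\ge t_i$, and let $v_i$ be a top unit eigenvector of $P_i$. Where $|k\cdot v_i|>\eps_iR$ we use \eqref{path} and \eqref{scal}. Elsewhere both $k$ and $k+h_i$ lie in the slab $\{|x\cdot v_i|\le2\eps_iR\}$, and we use Lemma~\ref{lem_slab}. This gives
$$
\sum_{k,\,k+h_i\in A_R^*}|\nabla_{h_i}u(k)|^2\le C\big(\eps_i^{-2}t_i^{2\alpha}+\eps_i^{\alpha/2}\big)\frac{\EE(u)}{\sigma(R)}\le Ct_i^{\alpha^2/4}\,\frac{\EE(u)}{\sigma(R)} .
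$$
Since $t_i\le C\vartheta^i|h|/R$, the triangle inequality in $\ell^2$ proves the claim with $s=\alpha^2/8$.

In the strongly elliptic case, cover $A_R$ by at most $C$ balls $B(z,\mu R/4)$ with $R\le|z|\le2R$. For each of them apply Lemma~\ref{lem_path} with $\xi=z/|z|$. Along the paths starting in that ball we have $k\cdot P_ik\ge\mu^2R^2/4$. No slab has to be removed, and the $i$-th step contributes at most $Ct_i^{2\alpha}\EE(u)/\sigma(R)$.
\end{proof}

We reach the main estimate of this section, a trace inequality of the type introduced by D.~R.~Adams.

\begin{prop}\label{prop_sob}
Let $d-2s<\beta\le d$. There are $p>2$ and $C$, depending also on $\beta$, with the following property. If $\nu$ is a measure on $A_R$ such that $\nu(B(y,\rho))\le(\rho/R)^\beta$ for all $y$ and all $1\le\rho\le R$, then
$$
\|u\|_{L^p(\nu)}^2\le C\,\frac{\EE(u)}{R^d\sigma(R)} .
$$
In particular, for some $p>2$,
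\begin{equation}\label{sob}
\Big(R^{-d}\sum_{A_R}|u|^p\Big)^{2/p}\le C\,\frac{\EE(u)}{R^d\sigma(R)} .
\end{equation}
\end{prop}

\begin{proof}
Let $u_n$ be obtained by averaging $u$ on the dyadic lattice cubes of side $2^n$, so that $u_0=u$. For a small constant $c$, let $n_0$ be the largest nonnegative integer with $2^{n_0}\le cR$, or $n_0=0$ if there is none. Then $2^{n_0}\asymp R$. Write $u=\sum_{n=0}^{n_0}d_n$, where $d_n=u_n-u_{n+1}$ for $n<n_0$ and $d_{n_0}=u_{n_0}$.

The function $d_n$ has a constant value $d_n(I)$ on each dyadic cube $I$ of side $\rho=2^n$. For $n<n_0$, Jensen's inequality and Lemma~\ref{lem_besov} give
$$
\rho^d\sum_{I\cap A_R\ne\emptyset}d_n(I)^2\le C\rho^{-d}\sum_{|h|\le2\sqrt d\rho}\ \sum_{A_R^*}|\nabla_hu|^2\le C\Big(\frac\rho R\Big)^{2s}\frac{\EE(u)}{\sigma(R)} .
$$
For $n=n_0$ the same final bound follows from Lemma~\ref{lem_hardy}. Since $\nu(I)\le C(\rho/R)^\beta$, we have for $p\ge2$
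$$
\|d_n\|_{L^p(\nu)}\le C\Big(\frac\rho R\Big)^{\frac\beta p}\Big(\sum_{I\cap A_R\ne\emptyset}d_n(I)^2\Big)^{\frac12}\le C\Big(\frac\rho R\Big)^{\frac\beta p+s-\frac d2}\Big(\frac{\EE(u)}{R^d\sigma(R)}\Big)^{\frac12}.
$$
The exponent of $\rho/R$ is positive if $p>2$ is close to $2$, and we sum over $n$.
\end{proof}

\section{Local estimates and expansion of positivity}\label{sec_loc}

In this section $z\in\Z^d\setminus\{0\}$, $R:=|z|$ and $B:=B(z,R/4)\subset A_R^*$.

\begin{lemma}\label{lem_dg}
For every $\tau\in(0,1)$ there is $\eps(\tau)>0$ with the following property. Let $u$ be bounded, with $u\le1$ on $\Z^d$ and $\LL u\le4\sigma(R)$ on $B\cap\{u>0\}$. If $|B\cap\{u>0\}|\le\eps(\tau)R^d$, then $u(z)\le\tau$.
\end{lemma}

\begin{proof}
Put $t_n=\tau(1-2^{-n})$, $r_n=(1+2^{-n})R/8$ and $X_n=B(z,r_n)\cap\{u>t_n\}$. Let $w=(u-t_n)_+\le1$. Let $0\le\varphi\le1$ equal $1$ on $B(z,r_{n+1})$, vanish outside $B(z,r_n)$, and have Lipschitz constant $2^{n+4}/R$. For all $k,l$,
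$$
\big(u(k)-u(l)\big)\big((\varphi^2w)(k)-(\varphi^2w)(l)\big)\ge\big((\varphi w)(k)-(\varphi w)(l)\big)^2-w(k)w(l)\big(\varphi(k)-\varphi(l)\big)^2 .
$$
Indeed, the left side does not increase when $u$ is replaced by $w$, and then equality holds. The last term vanishes unless $k$ or $l$ belongs to $X_n$. Summing against $K$ and using \eqref{cut1}, we get $\EE(\varphi w)\le C4^n\sigma(R)|X_n|$. By \eqref{sob}, the numbers $Y_n=|X_n|/R^d$ satisfy
$$
\tau^24^{-n-1}Y_{n+1}^{2/p}\le C4^nY_n .
$$
If $Y_0$ is small, Lemma~\ref{lem_it}(i) shows that $X_n$ is eventually empty. Hence $u(z)\le\tau$.
\end{proof}

The next lemma will control the effect of the tail.

\begin{lemma}\label{lem_dir}
Let $d-2s<\beta\le d$ and $T>0$. Let $S\ge0$ on $B$ satisfy
$$
\sum_{B\cap B(y,\rho)}S\le TR^d\sigma(R)\Big(\frac\rho R\Big)^\beta\qquad\text{for all }y\text{ and all }1\le\rho\le R .
$$
Then there is $v$, vanishing outside $B$, such that $\LL v=S$ in $B$ and $0\le v\le C(\beta)T$.
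\end{lemma}

\begin{proof}
We may take $T=1$. By Lemma~\ref{lem_hardy}, $\EE$ is positive definite on functions supported in $B$. So $v$ exists, and testing with its negative part shows that $v\ge0$. Let $\nu$ be the measure with weights $S/(R^d\sigma(R))$, and let $w=(v-t)_+$ with $t\ge0$. Then
$$
\EE(w)\le\EE(v,w)=R^d\sigma(R)\int w\dd\nu .
$$
Proposition~\ref{prop_sob} and H\"older's inequality give $\|w\|_{L^p(\nu)}\le C\nu(\{v>t\})^{1-1/p}$. Thus
$$
(t'-t)^p\,\nu(\{v>t'\})\le C\nu(\{v>t\})^{p-1}\qquad\text{for }t'>t.
$$
By Lemma~\ref{lem_it}(ii), $\nu(\{v>t_0\})=0$ for some $t_0\le C$. For $t=t_0$ we get $\EE(w)=0$, that is, $v\le t_0$.
\end{proof}

\begin{lemma}\label{lem_exp}
For every $m>0$ there are $\delta>0$ and $R_1$ with the following property. Let $R\ge R_1$ and $\kappa R^2\le\sigma(R)$. Let $u\ge0$ be bounded, with $\LL u+2\kappa|k|^2u\ge0$ on $\Z^d$. If $|B_{2R}\cap\{u\ge1\}|\ge mR^d$, then $u(z)\ge\delta$.
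\end{lemma}

\begin{proof}
Fix $L\le C$ such that the paths of Lemma~\ref{lem_path} with $|h|\le4R$ which start in $B_{2R}$ stay in $D:=B_{LR}$. Let $T\ge2$, $\tilde u=u+e^{-T}$ and $\psi=\log\tilde u$. Note that $\tilde u$ satisfies the same inequality as $u$. Test it with $\varphi^2/\tilde u$, where $\varphi$ is a standard cutoff equal to $1$ on $D$ and supported in $B_{2LR}$. With $x=\psi(k)-\psi(l)$,
$$
\big(\tilde u(k)-\tilde u(l)\big)\Big(\frac{\varphi(k)^2}{\tilde u(k)}-\frac{\varphi(l)^2}{\tilde u(l)}\Big)=\varphi(k)^2(1-e^{-x})+\varphi(l)^2(1-e^{x}).
$$
This is always at most $(\varphi(k)-\varphi(l))^2$, and it is at most $-x^2$ if $k,l\in D$. By \eqref{cut1},
\begin{equation}\label{log}
\EE_D(\psi)\le\EE(\varphi)+2\kappa\sum_k|k|^2\varphi(k)^2\le CR^d\sigma(R).
\end{equation}

Let $\eps\in(0,1)$ and $0<|h|\le4R$. Apply Lemma~\ref{lem_path} to $\psi$. Put $t_i=\rho_i/R$, and let $v_i$ be a top unit eigenvector of $P_i$. Let $X_h$ be the set of $k\in B_{2R}$ such that
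$$
|(k+h_1+\dots+h_{i-1})\cdot v_i|\le\eps t_i^{\alpha/2}R\quad\text{for some }i .
$$
A slab of width $r$ contains at most $C(r+1)R^{d-1}$ points of $B_{2R}$. Hence $|X_h|\le C(\eps+R^{-1}\log R)R^d$. By \eqref{path}, \eqref{scal} and \eqref{log},
$$
\|\nabla_h\psi\|_{\ell^2(B_{2R}\setminus X_h)}\le C\sum_i\eps^{-1}t_i^{\alpha/2}R^{d/2}\le C\eps^{-1}R^{d/2}.
$$
If $u(k)\ge1$ and $u(k+h)<e^{-T}$, then $|\nabla_h\psi(k)|\ge T/2$. Counting such pairs in $B_{2R}\times B_{2R}$ by Chebyshev's inequality, we obtain
$$
mR^d\,\big|B_{2R}\cap\{u<e^{-T}\}\big|\le CR^{2d}\Big(\eps+\frac{\log R}R+\frac1{\eps^2T^2}\Big).
$$
Choose $\eps$ small, and then $T$ and $R_1$ large, so that $1-e^Tu$ satisfies the measure condition of Lemma~\ref{lem_dg} with $\tau=1/2$. On $B\cap\{u<e^{-T}\}$ we have $\LL(1-e^Tu)\le2\kappa|k|^2\le4\sigma(R)$. That lemma gives $u(z)\ge e^{-T}/2$.
\end{proof}

\section{Proof of the shell estimate and of the lower bound}\label{sec_lower}

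\begin{proof}[Proof of Theorem~\ref{thm_lower}]
We begin with Stampacchia's truncation argument \cite{Sta65}. For $t>0$ the function $u=\min\{(a/t-1)_+,1\}$ is finitely supported, by \eqref{balance}. By \eqref{eq},
$$
t\,\EE(u)\le\EE(a,u)\le\sum fu\le\chi .
$$
Since $u=1$ on $\{a\ge2t\}$, inequality \eqref{sob} yields, after renaming $t$,
\begin{equation}\label{weak}
|A_R\cap\{a>t\}|\le CR^d\big(g(R)/t\big)^{p/2}\qquad\text{for all }t>0 .
\end{equation}
We integrate this over $t>g(R)$, using $p>2$, and use $|A_R|\le CR^d$ for smaller $t$. This gives $\sum_{A_R}a\le CR^dg(R)$, which is \eqref{shell}.

Now let $z\in\Z^d$, with $R=|z|$ large and $\kappa R^2\le\sigma(R)$. Let $\varphi$ be a smooth cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Outside $B_{2R}$ we have $\LL\varphi\le0$. Therefore \eqref{eq} and \eqref{cut2} give
$$
\frac\chi2\le\sum f\varphi=\sum a\LL\varphi+2\kappa\sum|k|^2a\varphi\le C\frac{\sigma(R)}{R^2}\sum_{|k|<2R}|k|^2a(k).
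$$
By \eqref{shell} and \eqref{scal}, the modes with $|k|<\delta R$ contribute at most $C\delta^{2\alpha}\chi$ to the right side. For a small fixed $\delta$ we conclude that
\begin{equation}\label{annulus}
\sum_{\delta R\le|k|<2R}a(k)\asymp\frac\chi{\sigma(R)}=R^dg(R).
\end{equation}
By \eqref{weak}, the modes with $a>Tg(R)$ contribute at most $CT^{1-p/2}R^dg(R)$ to this sum. Those with $a<g(R)/T$ contribute at most $CT^{-1}R^dg(R)$. For a large fixed $T$ it follows that
$$
|B_{2R}\cap\{a\ge g(R)/T\}|\ge cR^d .
$$
Lemma~\ref{lem_exp}, applied to $Ta/g(R)$, gives $a(z)\ge cg(R)$.
\end{proof}

\begin{rem}\label{rem_shear}
For $d\ge3$ the shear model does not satisfy \eqref{A3}. Indeed, writing $k=(k',k'')\in\Z^2\times\Z^{d-2}$, equation \eqref{eq} decouples over the planes $k''={\rm const}$, and $a$ vanishes on the planes which are not forced. Nevertheless \eqref{shell} and \eqref{annulus} remain true. On each plane, $K(k,k+j)=w_j^2(|\Pi_jk'|^2+|k''|^2)$. Take $y=0$ if $|k''|\le R/2$, and otherwise take $y\in\Z^2$ with $3R\le|y|\le4R$. Then $K(k,k+j)\ge cw_j^2|\Pi_j(k'+y)|^2$ on the whole plane, and $|k'+y|\asymp R$ for $k\in A_R$. So the two-dimensional inequality \eqref{sob} applies after translation by $y$. The proof above gives \eqref{shell} on each plane, with $\chi$ replaced by the sum of $f$ over that plane, and we add these bounds. The derivation of \eqref{annulus} is unchanged.
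\end{rem}

\section{Proof of the pointwise upper bound}\label{sec_upper}

The values of $a$ near the origin are much larger than its values near a given high mode. We regard their influence as a source, and show that it produces only a small fraction of the weighted supremum of $a$.

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Condition \eqref{frost} becomes weaker as $\gamma$ decreases. In both cases we may therefore assume $d-2\alpha-2s<\gamma\le d-2\alpha$. Fix $\omega\in(0,2\alpha)$ so small that, with $b:=2\alpha-\omega$ and $\beta:=\gamma+b$, we have $d-2s<\beta<d$. For $\eta>0$ put
$$
M:=\sup_{k\ne0}\frac{a(k)}{g(|k|)+\eta}<\infty .
$$
It suffices to bound $M$ independently of $\eta$. Choose $z$ with $a(z)>MG/2$, where $R=|z|$ and $G=g(R)+\eta$. If $R\le2R_0$, then \eqref{shell} gives $M\le C$. Otherwise $f=0$ on $B=B(z,R/4)$. For $\delta\in(0,1/4)$ define
$$
\tilde a:=a1_{\{|l|>\delta R\}},\qquad S(k):=\sum_{|l|\le\delta R}K(k,l)a(l).
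$$
Then $\LL\tilde a=\LL a+S\le S$ in $B$. Moreover
\begin{equation}\label{apriori}
a(l)\le MG\max\{1,g(|l|)/g(R)\},
\end{equation}
so that $\tilde a\le\delta^{-d-2}MG$ on $\Z^d$.

We now estimate the tail $S$. By \eqref{Kup}, \eqref{apriori} and \eqref{scal}, for $k\in B$,
$$
S(k)\le CMG\,R^{d+2-2\alpha}\sum_{0<|l|\le\delta R}q_{k-l}|l|^{2\alpha-d}
\le C\delta^\omega MG\,R^{d+2-b}\sum_{j\in A_R^*\setminus\{k\}}q_j|k-j|^{b-d}.
$$
Let $B(y,\rho)$ meet $B$, with $1\le\rho\le R$. Since $0<b<d$,
$$
\sum_{k\in B(y,\rho)\setminus\{j\}}|k-j|^{b-d}\le C\rho^d(\rho+|y-j|)^{b-d}.
$$
Decomposing dyadically in $|y-j|$, and using \eqref{frost} and $\beta<d$, we also have
$$
\sum_{j\in A_R^*}q_j(\rho+|y-j|)^{b-d}\le C\sigma(R)R^{-2-\gamma}\rho^{\beta-d}.
$$
Together these give
$$
\sum_{B\cap B(y,\rho)}S\le C\delta^\omega MG\,R^d\sigma(R)\Big(\frac\rho R\Big)^\beta .
$$
Let $v$ be given by Lemma~\ref{lem_dir}. We fix $\delta$, depending only on the structural constants, so small that $0\le v\le MG/4$.

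The function
$$
u:=\frac{\delta^{d+2}}{MG}\Big(\tilde a-v-\frac{MG}8\Big)
$$
satisfies $u\le1$ on $\Z^d$ and $\LL u\le0$ in $B$. By \eqref{shell},
$$
|B\cap\{u>0\}|\le|B\cap\{a>Mg(R)/8\}|\le CR^d/M .
$$
If $M$ exceeds a suitable constant, Lemma~\ref{lem_dg} applies with $\tau=\delta^{d+2}/8$. It gives $a(z)\le v(z)+MG/4\le MG/2$, contrary to the choice of $z$. This proves \eqref{upper}.

For the sharpness, let $0\le\gamma<d-4\alpha$ and take $Q_j=w_j^2\Pi_j$ with
$$
w_j^2=|j|^{-d-2\alpha}+|j|^{-\gamma-2\alpha}\,1_{\{\pm2^ne_1:\ n\ge0\}}(j).
$$
Then $\sigma(R)\asymp R^{2-2\alpha}$ and \eqref{frost} holds. For large $R$, a fixed proportion of the $j$ with $R/2\le|j|\le R$ are far from being parallel to $\xi$ or orthogonal to $\zeta$. So \eqref{A2} holds for all unit $\xi,\zeta$. Among the vectors $e_i$ and $e_i+e_{i'}$, $i<i'$, at most one is nearly parallel to $\xi$, and the others generate $\Z^d$. Thus the noise is strongly elliptic.

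Let $F=2\cos x_2$ and $\kappa\le1$. By \eqref{onejump}, $a(e_2)\ge c$. A second application gives, for $j=2^ne_1$,
\begin{equation}\label{spike}
a(e_2+j)\ge c\,w_j^2|j|^{-2}\ge c\,|j|^{d-4\alpha-\gamma}\,g(|e_2+j|),
\end{equation}
with $c$ independent of $n$ and $\kappa$. For any given $n$, the mode $k=e_2+j$ satisfies $\kappa|k|^2\le\sigma(|k|)$ when $\kappa$ is small. Letting $n\to\infty$ finishes the proof.
\end{proof}

For the planar shear model, the first inequality in \eqref{spike} gives $a(e_2+j)\ge c|j|^{1-4\alpha}\Lambda(|j|)^2g(|j|)$. So \eqref{upper} fails when $\alpha<1/4$. It holds when $\alpha>1/2$, by Theorem~\ref{thm_upper} and Remark~\ref{rem_ex}(d).

\section{Proof of the full spectral law}\label{sec_iso}

In this section $Q_j$ is given by \eqref{model}. Theorems~\ref{thm_lower} and~\ref{thm_upper} apply, with $\alpha/2$ as the exponent in \eqref{A1}. Writing $|k\wedge l|^2=|k|^2|l|^2-(k\cdot l)^2$, we have
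\begin{equation}\label{Kiso}
K(k,l)=\Lambda(|k-l|)\frac{|k\wedge l|^2}{|k-l|^{d+2+2\alpha}},\qquad q_j\asymp\frac{\sigma(|j|)}{|j|^{d+2}} .
\end{equation}

\begin{proof}[Proof of \eqref{full}]
Denote the right side of \eqref{full} by $g_\kappa(|k|)$. The function $g_\kappa$ is nonincreasing, $g_\kappa\le g$, and $g_\kappa(R/2)\le Cg_\kappa(R)$. Given $z$, put $R=|z|$, $B=B(z,R/4)$ and
$$
\tilde a:=a1_{\{|l|>R/2\}},\qquad S(k):=\sum_{|l|\le R/2}K(k,l)a(l).
$$
Then
\begin{equation}\label{eqt}
\LL\tilde a+2\kappa|k|^2\tilde a=f+S\quad\text{in }B.
\end{equation}
Let $0\le\varphi\le1$ be a smooth bump supported in $B$, with $\varphi(z)=1$ and $|D^2\varphi|\le C/R^2$.

\emph{Upper bound.} For $\eta>0$ let $M=\sup_{k\neq0}a(k)/(g_\kappa(|k|)+\eta)$. Choose $z$ with $a(z)>MG/2$, where $G=g_\kappa(R)+\eta$. Let $T$ be a large constant. If $\kappa R^2\le T\sigma(R)$, then \eqref{upper} gives $M\le CT^2$. Otherwise $f=0$ in $B$, since $\kappa\le1$ and $T$ is large. By \eqref{Kup} and \eqref{balance},
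$$
S\le C\sigma(R)R^{-d-2}\chi/\kappa\le C\kappa R^2G\quad\text{in }B .
$$
We have $\tilde a\le C_1MG$ on $\Z^d$. So $\tilde a+C_1MG\varphi$ attains its global maximum at some $k\in B$, and $a(k)\ge a(z)$. At this point $-\LL\tilde a\le C_1MG\LL\varphi\le CMG\sigma(R)$. By \eqref{eqt},
$$
\kappa R^2MG\le CMG\sigma(R)+C\kappa R^2G .
$$
For $T$ large this gives $M\le C$. Now let $\eta\to0$.

\emph{Lower bound.} Let $R_1\ge8$ be a constant beyond which \eqref{lower} applies. Some $l$ with $|l|\le R_0$ has $f(l)\ge c\chi$, and any two nonzero modes are joined by at most two jumps between nonparallel vectors. So \eqref{onejump} gives $a(k)\ge c\chi$ for $0<|k|\le R_1$. Let $R_*$ be the smallest $r\ge R_1$ with $\kappa r^2\ge\sigma(r)$. By \eqref{lower}, we now have $a(l)\ge cg(|l|)$ for $0<|l|<R_*$.

Let $R=|z|\ge R_*$. Keep in $S$ only the modes with $R_*/4\le|l|\le R_*/2$. By \eqref{Kiso},
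$$
S\ge c\,\frac{\sigma(R)}{R^{d+2}}\,R_*^{d+2}g(R_*)\ge c\,\frac{\sigma(R)}{R^{d+2}}\,\frac\chi\kappa\ge c\kappa R^2g_\kappa(R)\quad\text{in }B .
$$
On the other hand $\LL\varphi+2\kappa|k|^2\varphi\le C\kappa R^2$ in $B$. For small $c$, the function $w=\tilde a-cg_\kappa(R)\varphi$ thus satisfies $\LL w+2\kappa|k|^2w\ge0$ in $B$, and $w\ge0$ outside $B$. It cannot have a negative minimum. Hence $a(z)\ge cg_\kappa(R)$.
\end{proof}

To identify the constant we need the scaling limit of $\LL$. On $\R^d$ set
$$
K_\infty(x,y):=\frac{|x\wedge y|^2}{|x-y|^{d+2+2\alpha}},\qquad
\LL_\infty u(x):={\rm p.v.}\!\int K_\infty(x,y)\big(u(x)-u(y)\big)\dd y,
$$
and let $\Psi(x):=|x|^{-d-2+2\alpha}$. The next lemma is the Fourier form of Kraichnan's classical isotropic computation.

\begin{lemma}\label{lem_fund}
For $\varphi\in C_c^\infty(\R^d)$ we have $C_{d,\alpha}\int\Psi\LL_\infty\varphi\dd x=\varphi(0)$. In particular $\LL_\infty\Psi=0$ in $\R^d\setminus\{0\}$.
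\end{lemma}

\begin{proof}
For $0<t<1$ let
$$
I_t:=\int_{\R^d}\frac{1-\cos x_1}{|x|^{d+2t}}\dd x=\frac{\pi^{d/2}\,\Gamma(1-t)}{t\,4^t\,\Gamma(\frac d2+t)} .
$$
If $\varphi(x)=\int e^{ix\cdot r}\check\varphi(r)\dd r$, then
$$
\LL_\infty\varphi(x)=\int\big(x\cdot\mathcal D(r)x\big)e^{ix\cdot r}\check\varphi(r)\dd r,\qquad
\mathcal D(r):=\int\frac{1-\cos(y\cdot r)}{|y|^{d+2\alpha}}\,\Pi_y\dd y .
$$
The matrix field $\mathcal D$ is isotropic, homogeneous of degree $2\alpha$ and divergence free. Let $D_\parallel|r|^{2\alpha}$ and $D_\perp|r|^{2\alpha}$ be its radial and tangential eigenvalues. The divergence condition gives $(d-1)(D_\perp-D_\parallel)=2\alpha D_\parallel$, and the trace is $(d-1)I_\alpha|r|^{2\alpha}$. Hence $D_\parallel=(d-1)I_\alpha/(d+2\alpha)$.

Let $V(r):=\int(1-\cos(x\cdot r))\Psi(x)\dd x=I_{1-\alpha}|r|^{2-2\alpha}$. The Fourier transform of $(x\otimes x)\Psi$ is the locally integrable function $D^2V$. Parseval's identity, justified by inserting $e^{-\eps|x|^2}$ and letting $\eps\to0$, gives
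$$
\int\Psi\LL_\infty\varphi\dd x=\int(\mathcal D:D^2V)\,\check\varphi\dd r .
$$
For $r\ne0$,
$$
\mathcal D:D^2V=\operatorname{div}(\mathcal D\nabla V)=(2-2\alpha)\,d\,D_\parallel I_{1-\alpha}=1/C_{d,\alpha},
$$
where we used $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin(\pi\alpha)$. This proves the first assertion. The second follows from the symmetry of $K_\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{const}]
Let $M$ be either the upper or the lower limit of the quotient in \eqref{const}, as $|k|^{-1}+\kappa|k|^2/\sigma(|k|)\to0$ and $F$ ranges over all admissible forcings. By \eqref{upper}, $M$ is finite. We must show that $M=C_{d,\alpha}$. Take a sequence $(k_n,\kappa_n,F_n)$ along which the quotient tends to $M$, normalized by $\chi=1$, and let $a_n$ be the corresponding spectra. Put $R_n=|k_n|$. We may assume $x_n:=k_n/R_n\to x_\infty$.

\emph{Step 1: rescaling.} On $R_n^{-1}\Z^d\setminus\{0\}$ define
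$$
u_n(x):=R_n^{d+2-2\alpha}\Lambda(R_n)\,a_n(R_nx),\qquad
\LL_nu(x):=R_n^{-d}\sum_{y\neq x}K_n(x,y)\big(u(x)-u(y)\big),
$$
where $K_n(x,y)=K_\infty(x,y)\Lambda(R_n|x-y|)/\Lambda(R_n)$. Thus $\LL_n$ is $\LL$ in the new variables, divided by $R_n^{2-2\alpha}\Lambda(R_n)\asymp\sigma(R_n)$. By \eqref{upper} and \eqref{A1},
\begin{equation}\label{dom}
u_n(x)+\Psi(x)\le C|x|^{-d}\max\{1,|x|^{\alpha-2}\}.
\end{equation}
By \eqref{eq}, $\LL_nu_n\to0$ locally uniformly away from the origin.

If $\phi=\Psi$ or $\phi\in C_c^\infty(\R^d)$, then also $\LL_n\phi-\LL_\infty\phi\to0$ locally uniformly away from the origin. Indeed, after pairing opposite jumps, those of length at most $\delta$ contribute at most $C\sigma(\delta R_n)/\sigma(R_n)$, which is $O(\delta^{2-2\alpha})$ for large $n$. The points with $|y|<\delta$ or $|y|>1/\delta$ contribute $O(\delta^\alpha)$, by \eqref{Kup} and \eqref{A1}. What remains is a Riemann sum in which $\Lambda(R_n|x-y|)/\Lambda(R_n)\to1$ uniformly.

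Set $v_n=M\Psi-u_n$ if $M$ is the upper limit, and $v_n=u_n-M\Psi$ if it is the lower limit. By the definition of $M$, slow variation and Lemma~\ref{lem_fund}, for every compact $Z\subset\R^d\setminus\{0\}$,
\begin{equation}\label{vn}
\liminf_n\,\inf_Zv_n\ge0,\qquad v_n(x_n)\to0,\qquad\sup_Z|\LL_nv_n|\to0 .
\end{equation}

\emph{Step 2: smallness at one point spreads.} We claim that
\begin{equation}\label{L1}
R_n^{-d}\sum_Z|v_n|\to0 .
\end{equation}
Fix a smooth $0\le\psi\le1$ which vanishes near $x_\infty$ and equals $1$ outside $B(x_\infty,1/4)$. Let $\eps\in(0,1)$, and let $\delta<1/4$ be so small that $Z\subset\Omega:=\{\delta\le|x|\le1/\delta\}$. Let $m_n$ be the minimum of $v_n+\eps\psi$ over the rescaled lattice points of $\Omega$, attained at $y_n$. By \eqref{vn}, $m_n\to0$, and $y_n\in B(x_\infty,1/4)$ for large $n$. The function $W_n=v_n+\eps\psi-m_n$ is nonnegative in $\Omega$ and vanishes at $y_n$. By \eqref{vn} and \eqref{cut2},
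$$
R_n^{-d}\sum_{y\ne y_n}K_n(y_n,y)W_n(y)=-\LL_nW_n(y_n)\le C\eps+o(1).
$$
By \eqref{dom}, the terms with $y\notin\Omega$ contribute $O(\delta^\alpha)$, as in Step 1.

Let $r\in(0,1)$. If $y\in Z$ is at distance at least $r$ from the line $\R y_n$, then $K_n(y_n,y)\ge c_Zr^2$ for large $n$. The remaining part of $Z$ lies in a tube of radius $r$, and $v_n$ is bounded on $Z$. Since $|v_n|\le W_n+\eps+|m_n|$ on $Z$, we get
$$
\limsup_nR_n^{-d}\sum_Z|v_n|\le C_Z\big(r^{d-1}+r^{-2}(\eps+\delta^\alpha)\big).
$$
Letting $\eps,\delta\to0$ and then $r\to0$ proves \eqref{L1}.

\emph{Step 3: the flux determines $M$.} Let $\varphi\in C_c^\infty(\R^d)$, with $0\le\varphi\le1$, equal $1$ near the origin. Testing \eqref{eq} with $\varphi(\cdot/R_n)$ gives, for large $n$,
$$
1=R_n^{-d}\sum_xu_n\LL_n\varphi+\frac{2\kappa_nR_n^{2\alpha}}{\Lambda(R_n)}\,R_n^{-d}\sum_x|x|^2u_n\varphi .
$$
The last term tends to zero by \eqref{dom}. By \eqref{cut2}, \eqref{Kup} and Potter's bounds, $|\LL_n\varphi(x)|\le C\min\{|x|^2,|x|^{-d-\alpha}\}$. Together with \eqref{dom}, this shows that the contributions of small and large $|x|$ to the first term are uniformly small. By \eqref{L1} and Lemma~\ref{lem_fund},
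$$
1=M\int\Psi\LL_\infty\varphi\dd x=M/C_{d,\alpha}.
$$
This proves \eqref{const} and completes the proof of Theorem~\ref{thm_iso}.
\end{proof}

\end{document}
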